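\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem*{adams}{Adams's theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}

\title[Stabilizers in prolongations]{Stabilizers in prolongations of Lie group
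actions: optimal order, properness, and submanifold jets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adams proved that a fixpoint rare action of a connected $n$-dimensional Lie
group has discrete, free abelian, central stabilizers over a dense open set in
the frame bundle of order $n$. We lower the order to $n-1$, which is optimal,
and more precisely to a number determined by the nilradical; this number is $2$
for every semisimple group. At the latter order the action is free and proper
whenever the adjoint representation is a proper map. We then extend these
conclusions to jets of $p$-dimensional submanifolds when $p$ exceeds the
cohomogeneity, and show that this threshold is sharp. Finally, Olver's freeness
conjecture for submanifold jets holds for a connected Lie group if and only if
the group is compact. This answers a question of Adams.
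\end{abstract}

\maketitle

\section{Introduction}

Manifolds and Lie groups are real, Hausdorff and second countable, and actions
are $C^\infty$. Let a Lie group $G$ of dimension $n$, with Lie algebra $\fg$,
act on a manifold $M$ of dimension $m$. The action is \emph{fixpoint rare} if no
$g\ne1$ fixes a nonempty open set pointwise. For an analytic action on a
connected manifold this means that the action is effective. The action prolongs
to the bundle $\F^kM$ of frames of order $k$, and to the bundle $J^k(M,p)$ of
$k$-jets of $p$-dimensional submanifolds, $1\le p<m$.

Olver conjectured that some prolongation is free on a nonempty open set. If it
is free and proper on an invariant open set, then that set is a principal
$G$-bundle, and its local trivializations are $G$-equivariant moving frames.

\subsection*{Previous results}
Our starting point is \cite[Theorem 8.1]{A1}.

\begin{adams}
If $G$ is connected and the action is fixpoint rare, there is a dense open
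invariant set $M_1\subseteq M$ such that the stabilizer of every point of
$\F^nM_1$ is a discrete, finitely generated, free abelian subgroup of the center
$Z(G)$.
\end{adams}

So the conjecture holds for frame bundles when $G$ is connected and $Z(G)$ is
compact. The other general results known to us are these.
\begin{itemize}
\item Stabilizers become discrete on a dense open set (Ovsiannikov, Olver; see
\cite{Ol}). For frames, order $n-1$ suffices \cite{A2}.
\item Stabilizers become trivial on a comeager set, both for frames and for
submanifold jets (Adams and Olver \cite{AO}, Adams \cite{A3}). This set need not
have interior.
\item Real algebraic actions become free and proper on an open set
\cite{A4}, \cite[Theorem 7.2]{A1}.
\item The conjecture fails for every connected group with noncompact center,
even for analytic actions \cite{A5,A6}.
\end{itemize}
Adams writes in \cite[\S1]{A3}: ``It remains open whether a Lie group exists for
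which the submanifold jet bundle freeness conjecture holds.''

\subsection*{New results}
Let $\fn$ be the nilradical of $\fg$, that is, its largest nilpotent ideal. Let
$\zeta$ be the dimension of the center of $\fn$ and $\nu$ the nilpotency class
of $\fn$. Thus $\nu=1$ if $\fn\ne0$ is abelian, and $\zeta=\nu=0$ if $\fn=0$. Put
\[
\kappa=\begin{cases}
\max(1,\ \zeta+\nu-1)&\text{if $\fg$ is solvable},\\
\max(2,\ \zeta+\nu-1)&\text{otherwise.}
\end{cases}
\]

\begin{main}\label{A}
Let a Lie group $G$, not necessarily connected, have a fixpoint rare action on
$M$. There is a dense open invariant set $M_1\subseteq M$ with the following
properties.
\begin{enumerate}
\item The stabilizer of every point of $\F^\kappa M_1$ is discrete and
torsion-free, and centralizes the identity component of $G$. If $G$ is connected,
it is a finitely generated free abelian subgroup of $Z(G)$.
\item For every compact $K\subseteq\F^\kappa M_1$, the set
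$\{\Ad g: gK\cap K\ne\emptyset\}$ is relatively compact in $\GL(\fg)$. If
$\Ad:G\to\GL(\fg)$ is a proper map, then $G$ acts freely and properly on
$\F^\kappa M_1$.
\item If $G$ is connected and $n\ge1$, the conclusion of Adams's theorem holds
on $\F^{n-1}M_1$.
\end{enumerate}
For no $n\ge2$ can the order $n-1$ in \textup{(3)} be lowered.
\end{main}

For example, let $d\ge2$. For $\mathrm{SL}_d(\R)$ the order drops from $d^2-1$
to $2$, and for the Heisenberg group from $2d+1$ to $2$. For the connected affine
group of $\R^d$ it drops from $d^2+d$ to $d$. In the first and last cases the
action is moreover proper.

Define the \emph{cohomogeneity} of an action to be the least $c$ such that the
orbits of codimension at most $c$ have dense union.

\begin{main}\label{B}
Let a Lie group $G$ act on $M$ with cohomogeneity $c$, and let $c<p<m$. Given
$\ell\ge1$, put
\[
e=2p\bigl(n^2+m(\ell+1)^{p-1}\bigr)+1,\qquad k=(\ell+1)e.
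\]
There are a dense open invariant set $W\subseteq J^k(M,p)$ and a continuous
equivariant map $W\to\F^\ell M$ covering the identity of $M$.

Consequently, if the action is fixpoint rare and $\ell=\kappa$, then conclusions
\textup{(1)} and \textup{(2)} of Theorem~\ref{A} hold on a dense open invariant
subset of $J^k(M,p)$.
\end{main}

For transitive actions this covers every $p$. We do not claim that this value of
$k$ is close to optimal. The condition $p>c$, however, is sharp for every
$c\ge1$.

\begin{main}\label{C}
Let $G$ be any noncompact connected Lie group and $c\ge2$, or let $G=\PSL_2(\R)$
and $c=1$. There is an effective, locally free, analytic action of $G$ on a
connected manifold $M$ of dimension $n+c$ such that, for all $1\le p\le c$ and
all $k\ge0$, the points with infinite stabilizer are dense in $J^k(M,p)$.
\end{main}

If $Z(G)$ is compact, these infinite discrete stabilizers cannot be central. So
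Adams's theorem has no unrestricted analogue for submanifold jets, even for
simple groups or for the Euclidean group of the plane.

\begin{maincor}\label{D}
Let $G$ be a connected Lie group.
\begin{enumerate}
\item Every fixpoint rare action of $G$ is free and proper on a nonempty
invariant open subset of some frame bundle if and only if $\Ad$ is proper, that
is, $Z(G)$ is compact and $\Ad G$ is closed in $\GL(\fg)$.
\item Every fixpoint rare action of $G$ is, for every $1\le p<m$, free on a
nonempty invariant open subset of some $J^k(M,p)$ if and only if $G$ is compact.
\end{enumerate}
Both statements remain true with ``dense'' in place of ``nonempty'', and also if
only analytic actions on connected manifolds are considered.
\end{maincor}

\subsection*{Sources of the methods}
Adams \cite{A1} proves centrality by letting a stabilizer act on jets of the
fundamental vector fields, and we refine that idea. The use of the Killing form
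to bound the length of a filtration is classical in the transitive case; compare
\cite{KN}. In Section~\ref{sB} we regard the jets of the fundamental fields as a
geometric structure of algebraic type, in the spirit of Gromov \cite{Gr}. The
successive closing of orbits in Lemma~\ref{closing} is adapted from \cite{A6}.
The groups in Corollary~\ref{D}(1) are the absolutely closed groups of Omori and
Goto \cite{Om,Go1}.

\section{Frame bundles}

In this section the action is fixpoint rare. For $X\in\fg$ let
$X_M(x)=\frac{d}{dt}\big|_{0}\exp(-tX)x$. Then $X\mapsto X_M$ is a Lie algebra
homomorphism, and $g_*X_M=(\Ad(g)X)_M$.

A \emph{filtration} of a Lie algebra $\mathfrak a$ is a chain of subspaces
$\mathfrak a=E_{-1}\supseteq E_0\supseteq\cdots$ that is eventually zero and
satisfies $[E_i,E_j]\subseteq E_{i+j}$, where $E_{-2}=\mathfrak a$. For $x\in M$
put $\fg_{-1}(x)=\fg$ and
\[
\fg_j(x)=\{X\in\fg:\text{the $j$-jet of $X_M$ at $x$ is zero}\}\qquad(j\ge0).
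\]
This is the Lie algebra of the stabilizer of any $j$-frame at $x$. The
$\fg_j(x)$ form a filtration as soon as one of them is zero. Also
$\Ad(g)\fg_j(x)=\fg_j(gx)$.

\subsection{Four lemmas}
The first two lemmas are standard; compare \cite{Ol,A2} and
\cite[Lemma 5.1]{A1}.

\begin{lem}\label{wronski}
If $V\subseteq\fg$ is a subspace of dimension $d$, then
$\{x:V\cap\fg_{d-1}(x)=0\}$ is open and dense.
\end{lem}

\begin{proof}
Openness is clear. By semicontinuity of rank, every nonempty open set contains a
connected coordinate domain $U$ on which the spaces $V_j(x)=V\cap\fg_j(x)$,
$-1\le j\le d-1$, have constant dimension. It suffices to show that
$V_j=V_{j+1}$ on $U$ forces $V_j=0$.

Suppose $V_j=V_{j+1}$. If $j=-1$, the space $V_j(x)$ does not depend on $x$. If
$j\ge0$, let $X(x)$ be a smooth local section of $V_j$. Differentiate the
identities $\bigl(\partial^\beta (X(x)_M)\bigr)(x)=0$, $|\beta|\le j$, and use
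$X(x)\in V_{j+1}(x)$. This shows that the partial derivatives of $X(x)$ lie in
$V_j(x)$, so again $V_j(x)$ does not depend on $x$. Every $X$ in this space has
$X_M=0$ on $U$. Hence $\exp(tX)$ fixes $U$ pointwise for all $t$, and $X=0$.
\end{proof}

\begin{lem}\label{compact}
An element of a compact subgroup of $G$ that fixes a point of $\F^1M$ is trivial.
\end{lem}

\begin{proof}
It preserves a Riemannian metric, and its differential at some fixed point is the
identity. By the exponential map, it fixes a neighborhood of that point.
\end{proof}

\begin{lem}\label{killing}
Let $E$ be a filtration of a semisimple Lie algebra $\fs$. A derivation $\delta$
with $\delta E_j\subseteq E_{j+2}$ for all $j\ge-1$ is zero. In particular
$E_2=0$.
\end{lem}

\begin{proof}
Write $\delta=\ad X$. For each $Y\in\fs$, the map $\ad Y\circ\ad X$ sends $E_j$
into $E_{j+1}$ for all $j\ge-1$, so it has trace zero. The Killing form is
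nondegenerate, so $X=0$. For the last assertion take $\delta=\ad X$ with
$X\in E_2$.
\end{proof}

\begin{lem}\label{bounded}
Let $\fs$ be semisimple, with a Euclidean norm. Let $F^i$, $E^i$ and $E$ be
filtrations of $\fs$ such that $E^i_j\to E_j$ in the Grassmannian for $j=0,1$.
Let $\alpha_i\in\Aut(\fs)$ carry $F^i$ to $E^i$. Suppose that the restrictions
$\alpha_i|_{F^i_0}$ and the maps $\fs\to\fs/E^i_1$ induced by $\alpha_i$ are
uniformly bounded. Then the sequence $\alpha_i$ is bounded.
\end{lem}

\begin{proof}
Let $P_i$ and $Q_i$ be the orthogonal projections onto $E^i_1$ and
$(F^i_0)^\perp$, and put $T_i=P_i\alpha_iQ_i\alpha_i^{-1}$. Then
$T_i\fs\subseteq E^i_1$ and $T_iE^i_0=0$, so $T_i^2=0$. By hypothesis the maps
\[
\beta_i=(1-T_i)\alpha_i=(1-P_i)\alpha_i+P_i\alpha_i(1-Q_i)
\]
are bounded. Automorphisms preserve the Killing form, so $\det\beta_i=\pm1$.
Hence the maps $\beta_i^{-1}=\alpha_i^{-1}(1+T_i)$ are bounded too. For fixed
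$X,Y\in\fs$, the following sequence is therefore bounded:
\begin{align*}
\beta_i[\beta_i^{-1}X,\beta_i^{-1}Y]
&=(1-T_i)\bigl[(1+T_i)X,(1+T_i)Y\bigr]\\
&=[X,Y]+[T_iX,Y]+[X,T_iY]-T_i[X,Y].
\end{align*}
The second equality uses $[E^i_1,E^i_1]\subseteq E^i_2=0$ and
$[E^i_1,\fs]\subseteq E^i_0$.

If $T_i$ were unbounded, a subsequence of $T_i/\|T_i\|$ would thus converge to a
nonzero derivation $\delta$ with $\delta\fs\subseteq E_1$ and $\delta E_0=0$.
This contradicts Lemma~\ref{killing}. So $\alpha_i=(1+T_i)\beta_i$ is bounded.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
Let $\fr$ be the radical of $\fg$, let $\fs=\fg/\fr$, and let $\fz$ be the center
of $\fn$. Every derivation of $\fg$ maps $\fr$ into $\fn$
\cite[Chapter III, Theorem 7]{Ja}. Hence $\fg/\fn$ is the direct sum of its
derived algebra and its center $\fr/\fn$, and there is an
$\Aut(\fg)$-equivariant isomorphism
\begin{equation}\label{split}
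\fg/\fn\cong\fs\oplus\fr/\fn .
\end{equation}
For the same reason the identity component of $\Aut(\fg)$ acts trivially on
$\fr/\fn$. As $\Aut(\fg)$ is a real algebraic group, it acts on $\fr/\fn$ through
a finite group.

Let $M_1$ be the set of points $x$ such that
\begin{itemize}
\item $\fg_{n-1}(x)=0$ and $\fz\cap\fg_{\zeta-1}(x)=0$;
\item $\dim\fg_j$ and $\dim(\fr\cap\fg_j)$ are constant near $x$, for $j=0,1,2$.
\end{itemize}
This set is invariant. It is open and dense by Lemma~\ref{wronski} and
semicontinuity. For $x\in M_1$, the images $\fs_j(x)$ of the $\fg_j(x)$ form a
filtration of $\fs$. Moreover
\begin{equation}\label{nil}
\fn\cap\fg_{\kappa-1}(x)=0\qquad(x\in M_1).
\end{equation}
Indeed, from a nonzero element of this intersection, at most $\nu-1$ brackets
with elements of $\fn$ would produce a nonzero element of $\fz$. That element
would lie in $\fg_{\kappa-\nu}(x)\subseteq\fg_{\zeta-1}(x)$, which is impossible.

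We use three consequences of the chain rule. Let $\varphi$ be a local
diffeomorphism, $V$ a vector field, and $k\ge1$.
\begin{itemize}
\item[(a)] The $(k-1)$-jet of $\varphi_*V$ at $\varphi(x)$ is a continuous
function of $j^k_x\varphi$ and $j^{k-1}_xV$.
\item[(b)] For fields with $V(x)=0$, the $k$-jet of $\varphi_*V$ at $\varphi(x)$
is a continuous function of $j^k_x\varphi$ and $j^k_xV$.
\item[(c)] If $j^k_x\varphi=j^k_x\mathrm{id}$ and $V$ has zero $j$-jet at $x$,
then $\varphi_*V-V$ has zero $(j+k)$-jet at $x$. For $j=-1$ there is no condition
on $V$.
\end{itemize}

\begin{proof}[Proof of \textup{(1)}]
Let $\Gamma$ be the stabilizer of a $\kappa$-frame at $x\in M_1$. Let
$g\in\Gamma$ and $\alpha=\Ad g$. By (c),
\[
(\alpha-1)\fg_j(x)\subseteq\fg_{j+\kappa}(x)\qquad(j\ge-1).
\]
So $\alpha$ is unipotent, and $\delta=\log\alpha$ is a derivation with
$\delta\fg_j(x)\subseteq\fg_{j+\kappa}(x)$. If $\fs\ne0$ then $\kappa\ge2$, so
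$\delta$ induces zero on $\fs$ by Lemma~\ref{killing}. It also induces zero on
$\fr/\fn$. By \eqref{split} and \eqref{nil},
\[
\delta\fg\subseteq\fn\cap\fg_{\kappa-1}(x)=0.
\]
Thus $\Ad\Gamma=1$, and $\Gamma$ centralizes the identity component.

The Lie algebra $\fg_\kappa(x)$ of $\Gamma$ is then central, hence contained in
$\fn$, hence zero by \eqref{nil}. So $\Gamma$ is discrete. It is torsion-free by
Lemma~\ref{compact}. Finally, a discrete central subgroup $\Gamma$ of a connected
Lie group $G$ is a quotient of $\pi_1(G/\Gamma)$, so it is finitely generated.
\end{proof}

\begin{proof}[Proof of \textup{(2)}]
The set in question is closed under inversion, so it suffices to show that it is
bounded. Suppose that $\xi_i\to\xi$ and $g_i\xi_i\to\eta$ in $\F^\kappa M_1$. We
must bound $\alpha_i=\Ad g_i$. Let $x_i\to x$ and $y_i=g_ix_i\to y$ be the base
points, and measure jets in fixed charts at $x$ and $y$. The jets
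$j^\kappa_{x_i}g_i$ converge.

We first bound $\alpha_i$ on $\fs$. We may assume $\fs\ne0$, so that
$\kappa\ge2$. The constant rank conditions in the definition of $M_1$ have three
consequences for $j=0,1,2$, uniformly for $y'$ near $x$ or $y$:
\begin{itemize}
\item the spaces $\fg_j(y')$ and $\fs_j(y')$ vary continuously;
\item the norm of the $j$-jet of $X_M$ at $y'$ is comparable to the distance from
$X$ to $\fg_j(y')$;
\item unit vectors of $\fs_j(y')$ have bounded lifts to $\fg_j(y')$.
\end{itemize}
By (a) and (b) with $k=2$, the $\alpha_i$ induce uniformly bounded maps
\[
\fg\to\fg/\fg_1(y_i),\qquad \fg_0(x_i)\to\fg/\fg_2(y_i).
\]
Hence they induce uniformly bounded maps $\fs\to\fs/\fs_1(y_i)$ and
$\fs_0(x_i)\to\fs/\fs_2(y_i)=\fs$. By Lemma~\ref{bounded}, the $\alpha_i$ are
bounded on $\fs$.

They act on $\fr/\fn$ through a finite group, so by \eqref{split} they are
bounded on $\fg/\fn$. Together with (a), this shows that for each $X\in\fg$ the
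pair
\[
\bigl(\alpha_iX+\fn,\ j^{\kappa-1}_{y_i}(\alpha_iX)_M\bigr)
\]
is bounded. The linear maps $Y\mapsto(Y+\fn,\,j^{\kappa-1}_{y_i}Y_M)$ converge to
a map that is injective by \eqref{nil}. Therefore $\alpha_iX$ is bounded, as
required.

If $\Ad$ is proper, it follows that the action on $\F^\kappa M_1$ is proper. Its
stabilizers are then compact, and so trivial by Lemma~\ref{compact}.
\end{proof}

\begin{proof}[Proof of \textup{(3)}]
Suppose $\fg$ is not abelian. It suffices to show $\kappa\le n-1$. If $\fn$ is
abelian, then $\zeta+\nu-1\le\dim\fn\le n-1$. If $\fn$ is not abelian, the last
quotient of its upper central series has dimension at least $2$, so
$n\ge\dim\fn\ge\zeta+(\nu-2)+2$. Also $n\ge2$, and $n\ge3$ if $\fg$ is not
solvable. Thus $\kappa\le n-1$.

Suppose $G$ is abelian. The stabilizers on $\F^{n-1}M_1$ are discrete and
central, so only torsion has to be excluded. For $n\ge2$ use
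Lemma~\ref{compact}. The group $\R$ has no torsion. If $G$ is the circle, it has
countably many torsion elements, and every nontrivial closed subgroup contains a
nontrivial one. So the set of points of $M$ with trivial stabilizer is dense by
Baire's theorem. It is open by the slice theorem, and we intersect $M_1$ with it.
\end{proof}

\subsection{Sharpness of the order}
Let $\zeta\ge1$ and $V=\operatorname{span}(e^x,e^{2x},\dots,e^{\zeta x})$. The
transformations
\[
(x,u)\mapsto(x+t,\ u+f(x)),\qquad t\in\R,\ f\in V,
\]
give an effective analytic action of $G=\R\ltimes V$ on $\R\times(\R/\Z)$. This
group is connected, has trivial center, and has $\kappa=\zeta=n-1$. The Wronskian
of $V$ never vanishes. So for each $x_0$ some $f\in V$ has the same
$(\zeta-1)$-jet at $x_0$ as the constant $1$. This noncentral element fixes all
frames of order $n-2$ at the points $(x_0,u)$. This proves the last assertion of
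Theorem~\ref{A}.

The value $\zeta+\nu-1$ in part (1) is also optimal for every $\zeta\ge1$ and
$\nu\ge2$, if disconnected groups are allowed. Let $V$ consist of the real
polynomials $f(x,y)$ with $\deg_xf\le\nu$ and $\deg_yf<\zeta$ in which the
coefficients of the monomials $x^\nu y^j$ are rational. Give these rational
coefficients the discrete topology. Let $\R\ltimes V$ act on $\R^3$ by
$(x,y,u)\mapsto(x+t,y,u+f(x,y))$. Its Lie algebra is nilpotent of class $\nu$,
with center of dimension $\zeta$. For $y_0$ rational, the element
$(x-x_0)^\nu(y-y_0)^{\zeta-1}$ fixes the frames of order $\zeta+\nu-2$ at
$(x_0,y_0,u)$, and it does not commute with the translations in $x$.

Finally, the action of $\PSL_2(\R)$ on the projective line shows that order $2$
is needed for semisimple groups.

\subsection{Sharpness of the condition on the adjoint representation}
The following is a form of a known fact about groups that are not absolutely
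closed \cite{Go1}. Together with Theorem~\ref{A}(2) it proves
Corollary~\ref{D}(1).

\begin{prop}
Let $G$ be connected, and suppose that $\Ad$ is not proper. Then $G$ has a free
analytic action on a connected manifold such that no prolongation, to frames or
to submanifold jets, is proper on a nonempty invariant open set.
\end{prop}

\begin{proof}
We first find $g\in G$ such that $\langle g\rangle$ is infinite and discrete,
while $\langle\Ad g\rangle$ is relatively compact. The component group of $Z(G)$
is finitely generated, being discrete and central in $G/Z(G)^\circ$. So if $Z(G)$
is not compact, it contains such a $g$.

Otherwise $\Ad G$ is not closed. By Malcev's theorem \cite[Theorem A]{Go2}, a
nonclosed connected Lie subgroup contains a one-parameter subgroup whose closure
it does not contain. Let $\Ad\exp(tX)$ be such a subgroup of $\Ad G$. A
one-parameter subgroup of a Lie group is either relatively compact or a closed
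embedding of $\R$. So $\Ad\exp(\R X)$ is relatively compact, and $\exp(\R X)$ is
not. Take $g=\exp X$.

Elements of the closure of $\Ad G$ define automorphisms of $G$, since their lifts
to the universal cover fix its center pointwise. Let $\omega\in S^1$ have infinite
order, put $t=(\Ad g,\omega)$, and let $T$ be the closure of $\langle t\rangle$.
This is a compact abelian Lie group, acting on $G$ through its first coordinate
and fixing $g$. In $G\rtimes T$, the element $gt^{-1}$ is central. It generates a
discrete subgroup that meets $G$ trivially. The quotient
$H=(G\rtimes T)/\langle gt^{-1}\rangle$ is connected, because $t$ generates
$T/T^\circ$.

The group $G$ acts freely on $H$ by left translation. In $H$ we have $g^j=t^j$,
and this tends to $1$ along some sequence $j\to\infty$. Along that sequence $g^j$
leaves every compact subset of $G$, while $g^j\xi\to\xi$ for every frame or jet
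$\xi$.
\end{proof}

\section{Submanifold jets above the cohomogeneity}\label{sB}

Let $\D^k$ be the real algebraic group of $k$-jets of local diffeomorphisms of
$(\R^m,0)$. Let $J$ be the space of $k$-jets of $p$-dimensional submanifolds at
$0$. Identifying a jet with its ideal in the algebra of $k$-jets of functions
makes $J$ a semialgebraic subset of a Grassmannian, on which $\D^k$ acts
semialgebraically.

Besides the Tarski--Seidenberg theorem and the basic properties of dimension, we
use two facts from \cite[Chapters 3, 4 and 6]{vdD}.
\begin{itemize}
\item A semialgebraic equivalence relation has a semialgebraic set of
representatives.
\item The domain of a semialgebraic map is a finite union of locally closed sets
on each of which the map is continuous.
\end{itemize}

The proof of Theorem~\ref{B} is a dimension count. The jets of diffeomorphisms
normalizing $\fg$ form a group of dimension $O(k^c)$. On the other hand,
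invariance under one nontrivial diffeomorphism imposes on the order of $k^p$
conditions on a submanifold jet. We begin with the second statement.

\begin{lem}\label{fix}
Let $\ell,e\ge1$, $k=(\ell+1)e$ and $N=\binom{e+p}{p}-1$. If $\varphi\in\D^k$ has
nontrivial $\ell$-jet, then its fixed set in $J$ has codimension at least $N/2$.
\end{lem}

\begin{proof}
Finitely many graph charts cover $J$, so we work in one of them. Write
$\R^m=\R^p\times\R^{m-p}$ with coordinates $(x,u)$. Let
$\fm=(x_1,\dots,x_p)\subset\R[x]$. Jets of graphs $u=f(x)$ correspond to elements
of $\mathcal P=(\fm/\fm^{k+1})^{m-p}$. Represent $f$ and $\varphi=(\Phi,\Psi)$ by
polynomials of degree at most $k$, and put $w=\varphi-\mathrm{id}$. The
\emph{order} of a polynomial map is its order of vanishing at $0$. We use the
following fact twice:
\begin{equation}\label{mult}
\text{if $a$ has order at most $t$, then }
h\mapsto ah:\ \fm\to\R[x]/\fm^{t+e+1}\text{ has rank at least }N.
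\end{equation}
Indeed, this map is injective on the span of the monomials of degrees
$1,\dots,e$.

We shall give finitely many polynomial maps on $\mathcal P$, depending only on
$\varphi$, such that every fixed $f$ is a zero of one of them at which its
differential has rank at least $N/2$. By the implicit function theorem, this
proves the lemma.

Let $f$ be fixed by $\varphi$. Then $\phi(x)=\Phi(x,f(x))$ is invertible at $0$,
and $f$ is a zero of the map
\[
\mathcal E(f)=\Psi(x,f(x))-f\bigl(\Phi(x,f(x))\bigr)\bmod\fm^{k+1}.
\]

\emph{Case 1: $w(x,f(x))$ has order at most $\ell e$.}
Then some $\phi_i-x_i$ has order at most $\ell e$. Otherwise $\phi\equiv x$ and
$\Psi(x,f)\equiv f\circ\phi\equiv f$ modulo $\fm^{\ell e+1}$, contrary to the
assumption. The differential of $\mathcal E$ at $f$ has the form
$\Lambda(h)=Bh-h\circ\phi$, where $B$ is a matrix of polynomials. Hence
\[
x_i\Lambda(h)-\Lambda(x_ih)=(\phi_i-x_i)\,(h\circ\phi).
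\]
The map $h\mapsto h\circ\phi$ is a bijection of $\mathcal P$, and $k=\ell e+e$.
By \eqref{mult}, the right side has rank at least $N$ as a function of $h$. The
left side has rank at most twice that of $\Lambda$. So $\Lambda$ has rank at
least $N/2$.

\emph{Case 2: $w(x,f(x))$ has order greater than $\ell e$.}
For $0\le j\le\ell$ put $t_j=(\ell-j)e$. Let $o_j$ be the least order of
$(\partial_u^\beta w)(x,f(x))$ over all $|\beta|=j$. Thus $o_0>t_0$.

The map $w$ has order at most $\ell$, and therefore so does
$(x,u)\mapsto w(x,f(x)+u)$. Hence $o_j\le\ell-j\le t_j$ for some $j\le\ell$. Take
the least $j$ with $o_j\le t_j$. Then $j\ge1$ and $o_{j-1}>t_{j-1}=t_j+e$. So
there are a component $v$ of some $\partial_u^\beta w$ with $|\beta|=j-1$, and an
index $b$, such that
\[
v(x,f(x))\in\fm^{t_j+e+1},\qquad
(\partial_{u_b}v)(x,f(x))\text{ has order at most }t_j.
\]
Thus $f$ is a zero of the map $f\mapsto v(x,f(x))\bmod\fm^{t_j+e+1}$. Its
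differential at $f$ is $h\mapsto\sum_a(\partial_{u_a}v)(x,f(x))\,h_a$, which has
rank at least $N$ by \eqref{mult}.
\end{proof}

\begin{lem}\label{generic}
With the same notation, let $A\subseteq\D^k$ be semialgebraic with $\dim A<N/2$.
Then the jets in $J$ fixed by some element of $A$ with nontrivial $\ell$-jet form
a nowhere dense set.
\end{lem}

\begin{proof}
Consider the pairs $(\varphi,z)\in A\times J$ such that $\varphi$ has nontrivial
$\ell$-jet and $\varphi z=z$. By Lemma~\ref{fix} they form a semialgebraic set of
dimension at most $\dim A+\dim J-N/2<\dim J$. Project this set to $J$.
\end{proof}

Let $\mathcal V$ be the space of $(k-1)$-jets at $0$ of vector fields on $\R^m$.
The group $\D^k$ acts on $\mathcal V$, and hence on the disjoint union
$\mathcal G$ of the Grassmannians of subspaces of $\mathcal V$ of dimension at
most $n$. For $E\in\mathcal G$, let $A_E\subseteq\D^k$ be its stabilizer, and let
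$E(0)\subseteq\R^m$ be its space of values at $0$.

\begin{lem}\label{normalizer}
If $E(0)$ has codimension less than $p$, then
$\dim A_E\le n^2+m\binom{k+p-1}{p-1}$.
\end{lem}

\begin{proof}
The image of $A_E\to\GL(E)$ has dimension at most $n^2$. The Lie algebra of the
kernel consists of polynomial vector fields $Z$ of degree at most $k$ such that
$Z(0)=0$ and $[Z,V]$ has zero $(k-1)$-jet for all $V\in E$. Let $S$ be a linear
complement of $E(0)$. Since $\dim S\le p-1$, it suffices to show that $Z|_S=0$
implies $Z=0$.

Suppose that $Z|_S=0$ and $Z\ne0$. Let $Z_d$ be the lowest nonzero homogeneous
term of $Z$, so $1\le d\le k$. The terms of degree $d-1$ in the brackets give
$\partial_vZ_d=0$ for all $v\in E(0)$. Together with $Z_d|_S=0$ this gives
$Z_d=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Take $e$ and $k$ as in the theorem, and put $b=\binom{e+p-1}{p-1}\ge1$. Then
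$\binom{k+p-1}{p-1}\le(\ell+1)^{p-1}b$ and $N=\frac{e+p}{p}\,b-1\ge\frac ep\,b$.
By the choice of $e$,
\begin{equation}\label{count}
n^2+m\binom{k+p-1}{p-1}\le\bigl(n^2+m(\ell+1)^{p-1}\bigr)b<N/2.
\end{equation}

Write $d\mapsto\bar d$ and $\xi\mapsto\bar\xi$ for the projections
$\D^k\to\D^\ell$ and $\F^kM\to\F^\ell M$. Let $Y\subseteq\mathcal G\times J$ be
the set of points whose stabilizer in $\D^k$ has trivial image in $\D^\ell$. It
is semialgebraic and $\D^k$-invariant. Choose a semialgebraic set $Y_0$ of orbit
representatives in $Y$, and define
\[
\tau:Y\to\D^\ell,\qquad \tau(dy_0)=\bar d\quad(d\in\D^k,\ y_0\in Y_0).
\]
This map is well defined and semialgebraic, and $\tau(dy)=\bar d\,\tau(y)$. Write
$Y$ as a finite union of locally closed sets $Y_a$, $a\geq 1$, on each of which
$\tau$ is continuous.

A frame $\xi\in\F^kM$ is the $k$-jet of a local diffeomorphism
$\chi:(\R^m,0)\to M$. Put
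\[
\theta(\xi)=\{j_0^{k-1}(\chi^*X_M):X\in\fg\}\in\mathcal G.
\]
Then $\theta(g\xi)=\theta(\xi)$ for $g\in G$, and
$\theta(\xi d^{-1})=d\,\theta(\xi)$ for $d\in\D^k$. The bundle $J^k(M,p)$ is the
quotient of $\F^kM\times J$ by the action $d(\xi,z)=(\xi d^{-1},dz)$. Let
$\Theta(\xi,z)=(\theta(\xi),z)$, and on $\Theta^{-1}(Y)$ define
\[
\sigma(\xi,z)=\bar\xi\cdot\tau(\Theta(\xi,z))\in\F^\ell M.
\]
The map $\sigma$ is $\D^k$-invariant and $G$-equivariant. Let $\widetilde W$ be
the set of points having a neighborhood on which $\sigma$ is defined and
continuous. It is open and invariant under both groups.

We claim that $\widetilde W$ is dense. Let $\Omega\subseteq\F^kM\times J$ be the
dense open set where $\dim\theta(\xi)$ is locally constant and the orbit through
the base point has codimension less than $p$. On $\Omega$ the map $\Theta$ is
continuous. By Lemmas~\ref{generic} and \ref{normalizer} and by \eqref{count},
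the set $\Theta^{-1}(Y)$ is dense in each fiber $\{\xi\}\times J\subseteq\Omega$.
So the finitely many locally closed sets $\Omega\cap\Theta^{-1}(Y_a)$ have dense
union. A locally closed set differs from its interior by a nowhere dense set.
Hence the interiors of these sets also have dense union, and they lie in
$\widetilde W$. This proves the claim.

Thus $\sigma$ descends to the required map on $W=\widetilde W/\D^k$. For the last
assertion, take $\ell=\kappa$ and restrict to the part of $W$ over $M_1$. The
stabilizer of a jet is contained in the stabilizer of its image under $\sigma$.
If $gK$ meets a compact set $K$, then $g\sigma(K)$ meets the compact set
$\sigma(K)$. So conclusions (1) and (2) of Theorem~\ref{A} pass to this set.
\end{proof}

The same count handles compact groups, with no condition on $p$. Apart from the
value of the order, the next result also follows from the generic freeness
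theorem of \cite{A3} and the slice theorem.

\begin{prop}\label{cpt}
A fixpoint rare action of a compact Lie group is free on a dense open invariant
subset of $J^{4n+2}(M,p)$, for every $1\le p<m$.
\end{prop}

\begin{proof}
Take $\ell=1$ and $e=2n+1$, so that $k=4n+2$ and $N\ge e>2n$. In a chart centered
at any $x\in M$, the stabilizer of $x$ maps onto a compact subgroup
$A\subseteq\D^k$ of dimension at most $n$. Compact linear groups are real
algebraic, so $A$ is semialgebraic. By Lemma~\ref{compact}, nontrivial elements of
the stabilizer have nontrivial $1$-jets. By Lemma~\ref{generic}, the jets at $x$
with trivial stabilizer are dense in the fiber over $x$. The set of all jets with
trivial stabilizer is open by the slice theorem.
\end{proof}

\section{Submanifold jets at or below the cohomogeneity}

We now prove Theorem~\ref{C}. Together with Proposition~\ref{cpt} it gives
Corollary~\ref{D}(2).

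\subsection{A criterion}
Put $\Sigma=\R^c$. For each $k\ge1$ choose a countable basis of nonempty open sets
for the space of $k$-jets of maps $\Sigma\to G$. List all these sets, for all
$k$, as $\mathcal U_1,\mathcal U_2,\dots$. Let $k_i$ be the order of the jets in
$\mathcal U_i$, and let $O_i\subseteq\Sigma$ be the open set of their source
points.

\begin{lem}\label{criterion}
Let $q:G\times\Sigma\to M$ be a surjective equivariant local diffeomorphism,
where $G$ acts on the first factor by left translation. Suppose that for each $i$
there are a germ $a_i:(\Sigma,y_i)\to G$ with jet in $\mathcal U_i$, and an
element $h_i\in G$ of infinite order, such that
\begin{equation}\label{goal}
q(h_ia_i(y),y)\quad\text{and}\quad q(a_i(y),y)\quad
\text{have the same $k_i$-jet at }y=y_i.
\end{equation}
Then the points with infinite stabilizer are dense in $J^k(M,p)$ for all
$1\le p\le c$ and $k\ge0$.
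\end{lem}

\begin{proof}
The case $k=0$ follows from $k=1$ by projection, so let $k\ge1$. Since $p\le c$,
the jets whose tangent plane projects injectively to $T\Sigma$ are dense in
$J^k(G\times\Sigma,p)$. Such a jet $z$ is represented by $\{(a(y),y):y\in S\}$,
where $a:(\Sigma,y_0)\to G$ is a germ and $S\subseteq\Sigma$ is a $p$-dimensional
submanifold through $y_0$.

Along a suitable sequence of indices with $k_i=k$ we have
$j^k_{y_i}a_i\to j^k_{y_0}a$. The jets of
$\{(a_i(y),y):y\in S+y_i-y_0\}$ over $y_i$ then converge to $z$. By \eqref{goal},
their images under $q$ are fixed by $h_i$. Finally, $q$ induces a continuous
surjection of jet bundles.
\end{proof}

\begin{lem}\label{interp}
Let $U$ be a neighborhood of $1$ in a Lie group $L$, and let $k\ge1$. Every smooth
germ $(\Sigma,y_0)\to(L,1)$ has the same $k$-jet as some analytic map
$\Sigma\to U$.
\end{lem}

\begin{proof}
Let $Q$ be the Taylor polynomial of degree $k$ of the logarithm of the germ. The
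map $y\mapsto\exp\bigl(e^{-R|y-y_0|^{2k}}Q(y)\bigr)$ has the required jet. Since
$Q(y_0)=0$, it tends uniformly to $1$ as $R\to\infty$.
\end{proof}

\subsection{The group $\PSL_2(\R)$}
This case is simpler, and the construction works for every $c\ge1$. Let $o$ be a
point of the hyperbolic plane $\mathbb H$. Choose pairwise disjoint half-planes
$H'_i$, $i\in\Z\setminus\{0\}$, not containing $o$. Choose half-planes
$H_i\subset H'_i$ at distance at least $|i|$ from the complement of $H'_i$. For
$i\ge1$, the set $\{u\in G:uH_{-i}\cup H_i=\mathbb H\}$ has nonempty interior
$U_i$.

Take any $u_i\in U_i$ and put $u_{-i}=u_i^{-1}$. Then $u_iH_{-i}$ contains the
complement of $H_i$ for all $i\ne0$. By induction on length, a reduced word
$w=u_{i_1}\cdots u_{i_j}$ sends $o$ to a point at distance at least
$|i_1|+\dots+|i_j|$ from the complement of $H_{i_1}$. In particular
\begin{equation}\label{pingpong}
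d(o,wo)\ge|i_1|+\dots+|i_j|.
\end{equation}

Choose germs $a_i:(\Sigma,y_i)\to G$ with jets in $\mathcal U_i$, and choose $h_i$
with $a_i(y_i)^{-1}h_ia_i(y_i)\in U_i$. By Lemma~\ref{interp} there are analytic
maps $u_i:\Sigma\to U_i$ with the same $k_i$-jet at $y_i$ as
$a_i(y)^{-1}h_ia_i(y)$. The maps $(g,y)\mapsto(gu_i(y),y)$ generate an action of a
free group on $G\times\Sigma$. By \eqref{pingpong}, this action is free and
properly discontinuous, and each $h_i$ has infinite order.

Let $q:G\times\Sigma\to M$ be the quotient map. Condition \eqref{goal} holds
because $q(a_i(y)u_i(y),y)=q(a_i(y),y)$. The action of $G$ on $M$ is analytic and
locally free. Its kernel is a discrete normal subgroup of $\PSL_2(\R)$, so it is
effective. Now Lemma~\ref{criterion} applies.

\subsection{Two lemmas for the general case}
From now on $G$ is connected and noncompact, and $c\ge2$. In place of a free group
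we use one partially defined map of $\Sigma$ with many periodic orbits.

\begin{lem}\label{closing}
There are pairwise disjoint open balls $D_i\subset\Sigma$, an analytic open
embedding $f:\Delta=\bigcup_iD_i\to\Sigma$, and periodic points $y_i\in O_i$ of
$f$, of least period $m_i$, such that:
\begin{enumerate}
\item the orbit of $y_i$ lies in $D_1\cup\dots\cup D_i$ and meets $D_i$ in exactly
one point;
\item $f^{m_i}$ has the same $k_i$-jet at $y_i$ as the identity;
\item the set of all periodic points of $f$ is meager.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F$ be an open embedding of an open subset of $\Sigma$ into $\Sigma$. Let
$E^+(F)$ be the set of $y$ such that, for some $b\ge0$, the point $F^by$ is defined
and lies outside $\overline{\dom F}$. Put $E^-(F)=E^+(F^{-1})$. These sets are
open. Starting from the empty map $F_0$, we construct successive extensions $F_i$,
with domain $D_1\cup\dots\cup D_i$, for which both $E^\pm(F_i)$ are dense.

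Given $F=F_{i-1}$, choose $y_i\in O_i\cap E^+(F)\cap E^-(F)$. Its orbit is a finite
segment, from a point $v=F^{-a}y_i\notin\overline{\im F}$ to a point
$w=F^by_i\notin\overline{\dom F}$. The map $h=F^{a+b}$ sends a neighborhood of $v$
diffeomorphically onto an open neighborhood $V$ of $w$. Shrink $V$ so that
\[
V\cap\overline{\dom F}=\emptyset,\qquad h^{-1}(V)\cap\overline{\im F}=\emptyset.
\]
In affine coordinates $t$ centered at $w$, put
\[
\psi(t)=\bigl(t_1+t_1^{2k_i+1},\ t_2-t_2^{2k_i+1},\ t_3,\dots,t_c\bigr).
\]
Choose a ball $D=D_i$ about $w$, of radius less than $1$, such that $\psi$ is a
diffeomorphism near $\overline D$ and $\overline D\cup\psi(\overline D)\subset V$.
Extend $F$ to $F_i$ by setting $F_i=h^{-1}\psi$ on $D$. This is again an analytic
open embedding. With $m_i=a+b+1$ we have $F_i^{m_i}=\psi$ on $D$. This gives (1)
and (2).

We check that $E^+(F_i)$ meets every nonempty open set $U$. Since $E^+(F)$ is
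dense, we may shrink $U$ and move it forward by $F$ until it misses
$\overline{\dom F}$. If $U\not\subseteq\overline D$ we are done, so we may assume
$U\subseteq D$. By Baire's theorem there is $t\in U$ with $t_1\ne0$ whose forward
orbit under $\psi|_D$ avoids $\partial D$. This orbit cannot stay in $D$: its first
coordinate would converge monotonically to a nonzero fixed point of
$s\mapsto s+s^{2k_i+1}$. So the orbit reaches $V\setminus\overline D$, which misses
$\overline{\dom F_i}$. Hence $t\in E^+(F_i)$.

For $E^-(F_i)$, the same reduction lets us assume $U\subseteq h^{-1}\psi(D)$. On
$h^{-1}\psi(D)$ we have $F_i^{-m_i}=h^{-1}\psi^{-1}h$. The map
$\psi^{-1}:\psi(D)\to D$ increases $|t_2|$ when $t_2\ne0$. As before, the orbit of
some point of $h(U)$ under this map reaches $V\setminus\psi(\overline D)$. The
image of that set under $h^{-1}$ misses $\overline{\im F_i}$, so $U$ meets
$E^-(F_i)$.

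Put $f=\bigcup_iF_i$. A periodic point of $f$ is periodic for some $F_i$, so it
lies outside the dense open set $E^+(F_i)$. This gives (3).
\end{proof}

\begin{lem}\label{escape}
There are a closed connected normal subgroup $L$ of $G$, a one-parameter subgroup
$\gamma_t=\exp(tX)$ of $L$, and a neighborhood $U$ of $1$ in $L$ with the following
property. For every compact $K\subseteq G$ there is $T$ such that
\[
\gamma_{t_0}u_1\gamma_{t_1}\cdots u_j\gamma_{t_j}\notin K
\]
whenever $j\ge0$, all $u_i\in U$, all $t_i\ge1$, and $\sum t_i\ge T$.
\end{lem}

\begin{proof}
We first find $L$, $X$ and a real representation $\pi$ of $L$ such that $d\pi(X)$
is diagonalizable over $\R$, and its largest eigenvalue $\lambda$ is positive and
simple. Let $R$ be the radical of $G$.

Suppose $R$ is not compact. Let $L$ be the last noncompact term of its closed
derived series. Then $L/\overline{[L,L]}$ is connected, abelian and noncompact. So
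there is a surjective homomorphism $\chi:L\to\R$. Take $\pi=e^\chi$ and $X$ with
$d\chi(X)=1$.

Suppose $R$ is compact. Then $G/R$ is noncompact and semisimple. By Weyl's theorem
its Lie algebra $\fs$ is not compact. By the Cartan decomposition, some $X\in\fg$
acts on $\fs$ by a nonzero map that is diagonalizable over $\R$. This map has trace
zero. Let $d\ge1$ be the number of its positive eigenvalues, counted with
multiplicity. Take $L=G$, acting on $\bigwedge^d\fs$.

Use coordinates $v=(v_1,v')$ in an eigenbasis of $d\pi(X)$, with $v_1$
corresponding to $\lambda$. Choose $\epsilon>0$ such that all other eigenvalues are
at most $\lambda-\epsilon$. Put
\[
C=\{|v'|\le v_1\},\qquad C'=\{|v'|\le e^{-\epsilon}v_1\}.
\]
For $t\ge1$, the map $\pi(\gamma_t)$ sends $C$ into $C'$ and multiplies $v_1$ by
$e^{\lambda t}$. Choose $U$ so small that $\pi(u)C'\subseteq C$ and
$(\pi(u)v)_1\ge e^{-\lambda/2}v_1$ for all $u\in U$ and $v\in C'$. The product in
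the statement then sends $(1,0)$ to a vector with first coordinate at least
$e^{\lambda\sum t_i/2}$. Since $\pi$ is bounded on the compact set $K\cap L$, the
lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{C} in general}
Fix the data of Lemmas~\ref{closing} and \ref{escape}. We suspend $f$ to a flow,
lift the flow to a principal $G$-bundle, and take $M$ to be the space of flow
lines.

\smallskip\noindent\emph{Step 1: the base flow.}
Glue $B_1=\Sigma\times(0,1)$ and $B_2=\Delta\times(-\frac13,\frac13)$ by
identifying $(y,s)\in B_2$ with
\[
(y,1+s)\in B_1\quad\text{if }s<0,\qquad\qquad (f(y),s)\in B_1\quad\text{if }s>0.
\]
The result $B$ is an analytic manifold. It is Hausdorff, because $s\bmod1$ is
continuous and two points with the same value of $s\bmod 1$ lie in a common piece.

Choose a complete Riemannian metric on $B$. Analytic functions are dense in the
strong topology \cite[Chapter 2, Theorem 5.1]{Hi}. So there is an analytic function
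$\rho$ on $B$ with $0<\rho<\min(1,1/|\partial_s|)$. The field $\rho\,\partial_s$ is
complete. Each of its flow lines takes time at least $1$ between successive
crossings of $\Delta\times\{0\}$.

\smallskip\noindent\emph{Step 2: the lifted flow.}
Let $\alpha:\Delta\to U$ be any analytic map; it will be chosen in Step~4. On $B_2$
put $\tau(y,s)=\int_0^s d\sigma/\rho(y,\sigma)$, the flow time from $(y,0)$ to
$(y,s)$. Form an analytic principal bundle $P\to B$, with $G$ acting on the left,
by identifying $(g,y,s)\in G\times B_2$ with the point of $G\times B_1$ given by
\[
(g,y,1+s)\quad\text{if }s<0,\qquad
\bigl(g\,\gamma_{-\tau(y,s)}\,\alpha(y)\,\gamma_{\tau(y,s)},\ f(y),\ s\bigr)
\quad\text{if }s>0.
\]
On each piece consider the sum of $\rho\,\partial_s$ and the left-invariant field
$X$. The integral curve through $(g,y,0)\in G\times B_2$ has $G$-coordinate
$g\gamma_t$. In $G\times B_1$ this coordinate becomes $g\gamma_t$ for $t<0$ and
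$g\alpha(y)\gamma_t$ for $t>0$. So the two fields agree on the overlap. They define
a complete, analytic, $G$-invariant flow on $P$.

A forward flow segment with both ends in $G\times B_1$ multiplies the
$G$-coordinate on the right by a product
\[
\gamma_{t_0}u_1\gamma_{t_1}\cdots u_j\gamma_{t_j}.
\]
Here $u_i\in U$, the $t_i\ge0$ add up to the elapsed time, and $t_i\ge1$ for
$0<i<j$. Multiply on both sides by $\gamma_1$ and apply Lemma~\ref{escape}. It
follows that these products leave every compact set, uniformly, as the elapsed time
tends to infinity. Any point of $P$ can be moved into $G\times B_1$ by a short flow.
Hence the action of $\R$ on $P$ is proper, and so it is also free.

\smallskip\noindent\emph{Step 3: the manifold.}
The quotient $M=P/\R$ is an analytic manifold of dimension $n+c$ with an analytic
action of $G$. Every flow line meets the transversal
$G\times\Sigma\times\{\frac12\}$. This gives a surjective equivariant local
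diffeomorphism $q:G\times\Sigma\to M$. In particular $M$ is connected and the action
is locally free.

The first return map of the transversal is defined on $G\times\Delta$ and has the
form
\[
\hat f(g,y)=(g\beta(y),f(y)),\qquad
\beta(y)=\gamma_{r(y)}\,\alpha(y)\,\gamma_{r'(y)}\in L.
\]
The flow times $r,r'$ are analytic and do not depend on $\alpha$. The fibers of $q$
are the orbits of $\hat f$. So if $q(g,y)$ has nontrivial stabilizer, then $y$ is
periodic for $f$. By Lemma~\ref{closing}(3), the action is fixpoint rare, and in
particular effective.

\smallskip\noindent\emph{Step 4: the choice of $\alpha$.}
The balls $D_i$ are disjoint and open, so we may define $\alpha$ on them one at a
time. Suppose it is defined on $D_1,\dots,D_{i-1}$. Choose a germ
$a_i:(\Sigma,y_i)\to G$ with jet in $\mathcal U_i$. By Lemma~\ref{closing}(1), there
is exactly one $b$ with $0\le b<m_i$ and $f^by_i\in D_i$. For $y$ near $y_i$ we can
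therefore write
\[
\beta_i(y):=\beta(y)\beta(fy)\cdots\beta(f^{m_i-1}y)
=\mu(y)\,\alpha(f^by)\,\mu'(y),
\]
where $\mu$ and $\mu'$ are $L$-valued germs that are already determined. Put
\[
h_i=a_i(y_i)\,\mu(y_i)\mu'(y_i)\,a_i(y_i)^{-1}.
\]
The germ $\mu(y)^{-1}a_i(y)^{-1}h_i\,a_i(y)\,\mu'(y)^{-1}$ equals $1$ at $y_i$. It
takes values in $L$, because $L$ is normal. Since $f^b$ is a local diffeomorphism,
Lemma~\ref{interp} gives an analytic map $\alpha:D_i\to U$ such that
$\alpha\circ f^b$ has the same $k_i$-jet at $y_i$ as this germ. This completes the
inductive definition of $\alpha$.

With this choice, $a_i(y)\beta_i(y)$ and $h_ia_i(y)$ have the same $k_i$-jet at
$y_i$. By Lemma~\ref{closing}(2), so do the maps
\[
y\mapsto\hat f^{\,m_i}(a_i(y),y)=\bigl(a_i(y)\beta_i(y),\,f^{m_i}y\bigr)
\qquad\text{and}\qquad y\mapsto(h_ia_i(y),y).
\]
Since $q\circ\hat f=q$, this is \eqref{goal}. Finally, $h_i$ is conjugate to
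$\beta_i(y_i)$. If it had finite order, then $\hat f$ would have a periodic point,
and the flow on $P$ would not be free. So $h_i$ has infinite order, and
Lemma~\ref{criterion} completes the proof. \qed

\end{document}
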